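\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\E}{{\bf E}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Mf}{{\mathfrak M}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dhf}{\operatorname{d_H}}
\newcommand{\dbm}{\operatorname{d_{BM}}}
\newcommand{\bx}{\hspace{10mm}$\blacksquare$\medskip}
\newcommand{\rbx}{\hspace{10mm}$\blacktriangleleft$}

\begin{document}

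\centerline{\bf The Optimal Constant in the Finiteness Principle}
\centerline{\bf for Lipschitz Selections}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $F$ assign a compact convex subset of the Euclidean space $\R^n$ to each point of a metric space. We prove that for every $\ve>0$ there is a number $N=N(n,\ve)$ with the following property: if every restriction of $F$ to at most $N$ points has a $1$-Lipschitz selection, then $F$ has a $(\sqrt n+\ve)$-Lipschitz selection. No value of $N$ gives a constant below $\sqrt n$. This determines the optimal constant in the Fefferman--Shvartsman finiteness principle when the number of test points may be large. For sets of dimension at most $m$ in a Hilbert space $Y$ the optimal constant is $\sqrt{\min\{m+1,\dim Y\}}$. For an $n$-dimensional normed space it lies between $c\sqrt n$ and $n$, and for $\ell_p^n$, $1\le p\le2$, it equals $n^{1/p}$.
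\end{abstract}

\tableofcontents

\section{Introduction.}

Throughout the paper $\Mf=(\Mc,\rho)$ is a {\it pseudometric space}. That is, the function $\rho:\Mc\times\Mc\to[0,+\infty]$ is symmetric, vanishes on the diagonal and obeys the triangle inequality. Let $Y\ne\{0\}$ be a real Banach space. We call $f:\Mc\to Y$ a {\it $\lambda$-Lipschitz} mapping if $\|f(x)-f(y)\|\le\lambda\rho(x,y)$ for all $x,y\in\Mc$.

For $m\ge1$, the symbol $\Kc_m(Y)$ stands for the family of non-empty compact convex subsets of $Y$ of affine dimension at most $m$. A mapping $f$ with $f(x)\in F(x)$ on $\Mc$ is called a {\it selection} of $F:\Mc\to\Kc_m(Y)$. We put
$$
|F|_{\Mf}=\inf\{\lambda>0: F\ \text{has a $\lambda$-Lipschitz selection}\},\qquad \inf\emptyset=+\infty .
$$
We say that $F$ satisfies the {\it $(N,\lambda)$-condition} if its restriction to each set of at most $N$ points has a $\lambda$-Lipschitz selection. The central result on Lipschitz selections is the following finiteness principle.

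\begin{theorem}\label{FS} {\rm(Fefferman and Shvartsman \cite[Theorem 1.2]{FS})} For each $m\ge1$ there is a constant $\gamma(m)$ with the following property. Let $Y$ be a Banach space, let $\lambda>0$, and let $N=\min\{2^{m+1},2^{\dim Y}\}$. If $F:\Mc\to\Kc_m(Y)$ satisfies the $(N,\lambda)$-condition, then $F$ has a $\gamma(m)\lambda$-Lipschitz selection.
\end{theorem}

The number $N$ in this theorem cannot be decreased. The constant $\gamma(m)$ comes from an induction on the dimension, and \cite{FS} gives no value for it.

Let $\gamma_N(m,Y)\in[1,+\infty]$ be the infimum of all $\gamma$ such that the $(N,\lambda)$-condition implies $|F|_\Mf\le\gamma\lambda$, for every $\Mf$, every $F:\Mc\to\Kc_m(Y)$ and every $\lambda>0$. These numbers do not increase with $N$. Their limit
$$
\gamma_\infty(m,Y)=\lim_{N\to\infty}\gamma_N(m,Y)
$$
is the best constant which a finiteness principle can have. We address two problems.

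\begin{problem}\label{P1} Find $\gamma_\infty(m,Y)$. In particular, does it equal $1$, and if not, how does it depend on the dimension?
\end{problem}

\begin{problem}\label{P2} Find a geometric criterion which determines $|F|_\Mf$ up to the factor $\gamma_\infty(m,Y)+\ve$ in a number of steps independent of $\Mf$ and $F$.
\end{problem}

Lipschitz selections came to prominence through Whitney's extension problem \cite{Wh}. They underlie the finiteness principle of Yu.~Brudnyi and Shvartsman \cite{BS} for $C^{1,\omega}(\R^n)$. Fefferman \cite{F05} established such a principle for every order of smoothness, and Fefferman, Israel and Luli \cite{FIL} did so for smooth selection.

The constants in these principles are poorly understood. Fefferman and Klartag \cite{FK} showed that for $C^2(\R^2)$ the constant stays away from $1$ however many test points are used. Carruth, Frei-Pearson and Israel \cite{CFI} bounded the constant for $C^{m-1,1}(\R^n)$ by the exponential of a power of the dimension of the jet space. Shvartsman \cite[Question 7.2]{S18} asked for the sharp constant for functions of one variable.

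For Lipschitz selections, small explicit constants are available in the plane. Refining \cite{S02}, Shvartsman \cite[Section 5]{S23} obtained the constant $3$ for four test points in $\ell_\infty^2$, and $4.5$ for an arbitrary normed plane; see also \cite{S25}. We know of no earlier determination of $\gamma_\infty(m,Y)$ for any space of dimension greater than one.

\medskip
Our first result solves Problem \ref{P1} for every Hilbert space and every $m$.

\begin{theorem}\label{MAIN} Let $Y$ be a Hilbert space, let $m\ge1$, and let
$$
d=\min\{m+1,\dim Y\}.
$$
Then $\gamma_\infty(m,Y)=\sqrt d$. More precisely:

(i) For every $\ve>0$ there is $N=N(m,\ve)$ such that each $F:\Mc\to\Kc_m(Y)$ satisfying the $(N,\lambda)$-condition has a $(\sqrt d+\ve)\lambda$-Lipschitz selection.

(ii) For every $N$ we have $\gamma_N(m,Y)\ge\sqrt d$, even if $\Mc$ is required to be a finite subset of the real line.
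\end{theorem}

Thus the least number of test points is $2^d$, the least constant is $\sqrt d$, and no metric space is worse for this constant than the line.

For an $n$-dimensional normed space $X$ we write $\gamma_\infty(X)=\gamma_\infty(n,X)$, and $\dbm$ denotes the Banach--Mazur distance.

\begin{theorem}\label{NORM} There is an absolute constant $c>0$ such that for every $n$-dimensional normed space $X$
$$
c\sqrt n\le\gamma_\infty(X)\le\sqrt n\,\dbm(X,\ell_2^n)\le n .
$$
If $1\le p\le2$, then $\gamma_\infty(\ell_p^n)=n^{1/p}$. In particular, the maximum of $\gamma_\infty(X)$ over all $n$-dimensional spaces is exactly $n$.
\end{theorem}

The space $\ell_\infty^2$ studied in \cite{S23} is isometric to $\ell_1^2$, so its optimal constant is $2$. For the Euclidean plane the optimal constant is $\sqrt2$.

\medskip
Our answer to Problem \ref{P2} uses Shvartsman's {\it balanced refinements} \cite{S20,S23}. Let $B$ be the closed unit ball of $Y$; we agree that $\infty\cdot B=Y$. Put $F^{[0]}[x:\lambda]=F(x)$ and
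\begin{equation}\label{REF}
F^{[j+1]}[x:\lambda]=\bigcap_{y\in\Mc}\left\{F^{[j]}[y:\lambda]+\lambda\rho(x,y)B\right\},\qquad x\in\Mc .
\end{equation}
These compact convex sets decrease as $j$ grows. Let
$$
\lambda_\ell(F)=\inf\{\lambda>0: F^{[\ell]}[x:\lambda]\ne\emptyset\ \text{ for all }x\in\Mc\}.
$$

\begin{theorem}\label{CRIT} For every $m\ge1$ and $\ve>0$ there is $\ell=\ell(m,\ve)$ such that for every Hilbert space $Y$ and every $F:\Mc\to\Kc_m(Y)$
$$
\lambda_\ell(F)\le|F|_\Mf\le(\sqrt d+\ve)\,\lambda_\ell(F),\qquad d=\min\{m+1,\dim Y\}.
$$
There is no $\ell$ for which this holds with a factor smaller than $\sqrt d$.
\end{theorem}

\begin{remark} {\em (i) If $\Mc$ is finite, part (i) of Theorem \ref{MAIN} remains true for arbitrary convex sets of dimension at most $m$, for instance for half-spaces in $\R^m$. To see this, pick one $\lambda$-Lipschitz selection on each test set and replace $F(x)$ by the convex hull of their values at $x$.

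(ii) Our $N(m,\ve)$ is far larger than $2^d$, and the proof uses Theorem \ref{FS} as a qualitative input. For $N=2^d$ we obtain only the lower bound $\sqrt d$. Our upper bounds also do not cover $m$-dimensional sets in general infinite-dimensional Banach spaces.\rbx}
\end{remark}

We now outline the argument. The proof of Theorem \ref{FS} has two stages. One first finds a {\it core} of $F$, that is, a family of convex subsets of the $F(x)$ which is Lipschitz in the Hausdorff metric. One then takes a Steiner-type point \cite{S04} of each of them. In $\R^n$ the first stage can lose the factor $\sqrt n$ (by the example of Section 6), and the Steiner point can lose a factor of the same order. So this scheme cannot be expected to give Theorem \ref{MAIN}.

We use Theorem \ref{FS} only to describe the shapes of the sets by a Lipschitz field of ellipsoids $A(x)B$, with a large constant. An average of many balanced refinements is then a core with constant $1$, up to an error which is a small multiple of $A(x)B$. This is done in Section 5.

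The key theorem, proved in Sections 3 and 4, selects points from such an approximate core. We group the axes of the ellipsoid into blocks according to their lengths. The coordinates of the selected point are chosen block by block, from long axes to short ones, each time as a regularized Steiner point of a fiber. A block of dimension $d_k$ contributes $\sqrt{d_k}$ to the Lipschitz constant, and these contributions are orthogonal. All other errors arise at the thresholds between blocks. They become negligible after averaging over the position of the thresholds. Section 6 contains the lower bounds.

Several of the tools are borrowed. For the Steiner point as a Lipschitz selector see \cite{PY,BL}; its formula was applied to functions other than support functions by Sellke \cite{Se}. Averaging nested convex sets goes back to Isbell; see Kovalev \cite{Ko} for a recent sharp use of it. Averaging over shifts of a geometric sequence of scales is a familiar device in Lipschitz extension \cite{LN}, and Chang \cite{Ch} averaged over translations in Whitney's theorem. Lemma \ref{HELLY} is a Helly argument from \cite{FS}.

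\section{Notation and preliminaries.}

\subsection{Background notation.}

In Sections 2.1, 2.2, 3, 4 and 5.1, $Y$ is a finite-dimensional Euclidean space with norm $|\cdot|$ and unit ball $B$. We write $h_K(\theta)=\max_{v\in K}\ip{v,\theta}$ for the support function of a compact convex set $K$, and $\dhf$ for the Hausdorff distance. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The notation $A\ge0$ means that $A$ is symmetric and positive semidefinite. In this case $AB$ is a (possibly degenerate) ellipsoid with support function $|A\theta|$. All projections are orthogonal.

We use the inequality of Araki and Yamagami \cite{AY}: for linear maps $T,T'$ from a Euclidean space into $Y$,
\begin{equation}\label{AYI}
\|(TT^*)^{1/2}-(T'T'^*)^{1/2}\|_2\le\sqrt2\,\|T-T'\|_2 .
\end{equation}

\begin{lemma}\label{SPEC} Let $A,A'\ge0$ have rank at most $m$. Let $R(r)$ and $R'(r)$ be their spectral projections for the interval $[r,\infty)$. Then
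$$
\int_0^\infty\|R(r)-R'(r)\|\,dr\le(m+1)^2\|A-A'\| .
$$
\end{lemma}

{\it Proof.} Let $\Pi_w$ and $\Pi'_{w'}$ be the eigenprojections of $A$ and $A'$. Each operator has at most $m+1$ distinct eigenvalues, and
$$
R(r)-R'(r)=\sum_{w,w'}({\bf1}_{w\ge r}-{\bf1}_{w'\ge r})\,\Pi_w\Pi'_{w'} .
$$
The norm of a summand has integral $|w-w'|\,\|\Pi_w\Pi'_{w'}\|=\|\Pi_w(A-A')\Pi'_{w'}\|$, which is at most $\|A-A'\|$.\bx

\subsection{The Steiner point.}

Let $g$ be a standard Gaussian vector in $Y$. The Steiner point of a compact convex set $K$ is
$$
s(K)=\E[h_K(g)\,g].
$$
Integration by parts gives $s(K)=\E[\nabla h_K(g)]\in K$. Clearly $s(K+v)=s(K)+v$. For a projection $P$ we have $s(PK)=\E[h_K(Pg)\,Pg]$, so $s(K)$ does not depend on the subspace in which $K$ is considered. By the Cauchy--Schwarz inequality, a Borel function $\psi$ on $\ran P$ with $|\psi(\theta)|\le b|\theta|$ satisfies
\begin{equation}\label{CS}
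\big|\E[\psi(Pg)\,Pg]\big|\le b\sqrt{\rank P}.
\end{equation}

\begin{lemma}\label{ST} Let $K,L\subset Y$ be compact convex sets of dimension at most $j$, and let $j'=\min\{j+1,\dim Y\}$. Then $|s(K)-s(L)|\le\sqrt{j'}\,\dhf(K,L)$.
\end{lemma}

{\it Proof.} Fix a unit vector $u$, and let $g_+$ and $g_-$ be the positive and negative parts of $\ip{g,u}$. Let $\Pi$ be the projection onto the span of $u$ and $K-K$. Its rank is at most $j'$, and $g_+$ is a function of $\Pi g$.

For $a\in K$ we have $h_K(g)=h_K(\Pi g)+\ip{a,g-\Pi g}$. Hence $\E[g_+h_K(g)]=\E[g_+h_K(\Pi g)]$. By Jensen's inequality, $\E[g_+h_L(g)]\ge\E[g_+h_L(\Pi g)]$. Therefore
$$
\E[g_+(h_K-h_L)(g)]\le\dhf(K,L)\,\E[g_+|\Pi g|]\le\tfrac12\sqrt{j'}\,\dhf(K,L).
$$
Replacing $K,L,u$ by $L,K,-u$, we get the same bound for $\E[g_-(h_L-h_K)(g)]$. The sum of these two expectations is $\ip{u,s(K)-s(L)}$.\bx

\subsection{Balanced refinements and Helly's theorem.}

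From now on we abbreviate $F^{[j]}[x:1]$ to $F^{[j]}(x)$.

\begin{lemma}\label{HELLY} Let $Y$ be a Banach space. If $F:\Mc\to\Kc_m(Y)$ satisfies the $((m+2)^\ell,1)$-condition, then $F^{[\ell]}(x)\ne\emptyset$ for all $x\in\Mc$.
\end{lemma}

{\it Proof.} For a finite set $S\subset\Mc$, let $\Gamma(x,S)$ be the set of values at $x$ of the $1$-Lipschitz selections of $F$ on $S\cup\{x\}$. It is a compact convex subset of $F(x)$. Put $n_0=0$ and $n_{j+1}=(m+1)n_j+1$, and let $\Gamma_j(x)$ be the intersection of the sets $\Gamma(x,S)$ with $\#S\le n_j$. Since $n_{\ell+1}\le(m+2)^\ell$, Helly's theorem in the affine hull of $F(x)$ shows that $\Gamma_\ell(x)\ne\emptyset$.

Let $p\in\Gamma_{j+1}(x)$ and $y\in\Mc$. Consider the sets $\Gamma(y,S)\cap(p+\rho(x,y)B)$ with $\#S\le n_j$. Any $m+1$ of them have a common point, because $p\in\Gamma(x,\{y\}\cup S_1\cup\dots\cup S_{m+1})$. By Helly's theorem, $p\in\Gamma_j(y)+\rho(x,y)B$. As $\Gamma_0=F$, induction on $j$ gives $\Gamma_j(x)\subset F^{[j]}(x)$.\bx

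\section{The key theorem: approximate cores and iterated Steiner points.}

\begin{theorem}\label{KEY} Given $m\ge1$, $\Lambda\ge1$ and $\ve\in(0,1]$, there is $\delta=\delta(m,\Lambda,\ve)>0$ with the following property.

Let $(\Mc,\rho)$ be a finite metric space and let $Y$ be a finite-dimensional Euclidean space. For each $x\in\Mc$, let $A(x)\ge0$ be an operator of rank at most $m$ and let $G(x)\subset Y$ be a non-empty compact convex set. Suppose that for all $x,y\in\Mc$ and $\theta\in Y$
\begin{gather}
\|A(x)-A(y)\|\le\Lambda\rho(x,y),\qquad G(x)-G(x)\subset A(x)B,\label{H1}\\
h_{G(x)}(\theta)\le h_{G(y)}(\theta)+\rho(x,y)|\theta|+\delta|A(x)\theta| .\label{H2}
\end{gather}
Then there is a $(1+3\ve)\sqrt d$-Lipschitz mapping $f:\Mc\to Y$, where $d=\min\{m+1,\dim Y\}$, such that
$$
f(x)\in G(x)+\ve A(x)B\qquad\text{for all }x\in\Mc .
$$
\end{theorem}

We construct $f$ in this section and estimate its Lipschitz constant in the next one. Let $\kappa\ge2$ be a number to be chosen at the very end, and put
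$$
\eta=\frac{\ve}{2(m+1)\Lambda},\qquad\delta=\frac{\eta^2}{16m\kappa}.
$$
Note that
\begin{equation}\label{PAR}
(m+1)\eta\le\tfrac12,\qquad(m+1)\eta\Lambda=\tfrac\ve2,\qquad\delta\le\tfrac\eta4,\qquad\delta\Lambda\le\tfrac\ve2 .
\end{equation}
In Sections 3 and 4 the letter $C$ denotes constants which depend only on $m$, $\Lambda$ and $\ve$. {\it They do not depend on $\kappa$.}

\medskip
\underline{\sc The First Step.} We replace the support function of $G(x)$ by a function which is Lipschitz in $x$ with no error term. Let
$$
H_x(\omega)=\min_{y\in\Mc}\left\{h_{G(y)}(\omega)+(1+\ve)\rho(x,y)|\omega|\right\},\qquad\omega\in Y .
$$
This function is continuous and positively homogeneous, but need not be convex.

\begin{lemma}\label{REG} Let $x,y\in\Mc$, $A=A(x)$ and $G=G(x)$. For all $\omega,\xi\in Y$ with $\omega\ne0$,
\begin{gather}
|H_x(\omega)-H_y(\omega)|\le(1+\ve)\rho(x,y)|\omega|,\label{R1}\\
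h_G(\omega)-\delta|A\omega|\le H_x(\omega)\le h_G(\omega),\label{R2}\\
H_x(\omega+\xi)\le H_x(\omega)+h_G(\xi)+\delta|A\xi|+\frac{4\delta|A\omega|}{\ve|\omega|}\,|\xi| .\label{R3}
\end{gather}
\end{lemma}

{\it Proof.} The triangle inequality gives \eqref{R1}. Let the minimum defining $H_x(\omega)$ be attained at $x_1$, and let $r=\rho(x,x_1)$. By \eqref{H2},
$$
h_G(\omega)\ge H_x(\omega)\ge h_G(\omega)-\delta|A\omega|+\ve r|\omega| .
$$
This proves \eqref{R2} and shows that $r\le\delta|A\omega|/(\ve|\omega|)$. Using $x_1$ for $\omega+\xi$ as well, and then \eqref{H2} and \eqref{H1}, we get
\begin{align*}
H_x(\omega+\xi)-H_x(\omega)&\le h_{G(x_1)}(\xi)+(1+\ve)r|\xi|\\
&\le h_G(\xi)+\delta|A\xi|+(2+\ve+\delta\Lambda)r|\xi| .
\end{align*}
Since $2+\ve+\delta\Lambda\le4$, inequality \eqref{R3} follows.\bx

\underline{\sc The Second Step.} We split $Y$ into blocks and study the fibers of the sets. Fix $\tau\in[0,1)$ and $x\in\Mc$, and write $A=A(x)$, $G=G(x)$. For $k\in\Z$ let
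$$
r_k=\kappa^{k+\tau},
$$
let $R_k$ be the spectral projection of $A$ for $[r_k,\infty)$, and let $P_k=R_k-R_{k+1}$. At most $m$ of the projections $P_k$ are non-zero, and their sum is the projection onto $\ran A$. Put
$$
\eta_k=\eta\,(1+\rank R_{k+1}),\qquad G_k=G+\eta_kAB,\qquad H^k(\omega)=H_x(\omega)+\eta_k|A\omega| .
$$
Thus $\eta_k\le(m+1)\eta$. By \eqref{R2}, we have $0\le h_{G_k}(\omega)-H^k(\omega)\le\delta|A\omega|$.

We call a point $p\in Y$ {\it $k$-admissible} if
\begin{equation}\label{ADM}
R_{k+1}p=R_{k+1}a\quad\text{for some}\quad a\in G+(\eta_k-\tfrac\eta2)AB .
\end{equation}
For such $p$ we introduce the non-empty compact convex set
$$
S_k=(G_k-p)\cap\ker R_{k+1}
$$
and two positively homogeneous functions of $\theta\in\ker R_{k+1}$:
\begin{align*}
\vf_k(\theta)&=\inf\{h_{G_k}(\omega)-\ip{p,\omega}:\ \omega\in\theta+\ran R_{k+1}\},\\
\Phi_k(\theta)&=\inf\{H^k(\omega)-\ip{p,\omega}:\ \omega\in\theta+\ran R_{k+1}\}.
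\end{align*}

\begin{lemma}\label{FIB} Let $p$ be $k$-admissible and let $\theta\in\ker R_{k+1}$. Both infima are attained. Every minimizer $\omega=\theta+\beta$ of either of them satisfies
\begin{equation}\label{MULT}
r_{k+1}|\beta|\le|A\omega|\le\frac8\eta\,|A\theta|,\qquad\delta|A\omega|\le\frac{\eta}{2m}\,r_k|\theta| .
\end{equation}
Moreover, $\vf_k=h_{S_k}$ on $\ker R_{k+1}$, and
\begin{equation}\label{PHI}
0\le\vf_k(\theta)-\Phi_k(\theta)\le\frac{\eta}{2m}\,r_k|\theta| .
\end{equation}
\end{lemma}

{\it Proof.} Let $a$ be as in \eqref{ADM}. On the affine space $\theta+\ran R_{k+1}$ the function $\ip{p-a,\omega}$ is constant, so we may replace $p$ by $a$ when looking for minimizers. By \eqref{H1} and \eqref{PAR}, we have $\frac\eta2AB\subset G_k-a\subset2AB$. Hence
$$
\tfrac\eta4|A\omega|\le H^k(\omega)-\ip{a,\omega}\le h_{G_k}(\omega)-\ip{a,\omega}\le2|A\omega| .
$$
Also $|A\omega|\ge|A\beta|\ge r_{k+1}|\beta|$. So the infima are attained, and comparison with $\beta=0$ gives $\frac\eta4|A\omega|\le2|A\theta|$. Since $|A\theta|\le\kappa r_k|\theta|$ and $8\delta\kappa/\eta=\eta/(2m)$, we obtain \eqref{MULT}. Evaluating $h_{G_k}$ at a minimizer for $\Phi_k$, we obtain \eqref{PHI}.

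The function $\vf_k$ is finite and sublinear. A vector $q\in\ker R_{k+1}$ satisfies $\ip{q,\cdot}\le\vf_k$ exactly when $\ip{p+q,\cdot}\le h_{G_k}$ on $Y$, that is, when $q\in S_k$. Hence $\vf_k=h_{S_k}$.\bx

\underline{\sc The Third Step.} We choose the coordinates of a point one block after another.

\begin{lemma}\label{PT} There is a point $p=p_\tau(x)\in G+(m+1)\eta AB$ which, for every $k\in\Z$, is $k$-admissible and satisfies
\begin{equation}\label{EQ}
\E[\Phi_k(P_kg)\,P_kg]=0 .
\end{equation}
It is a step function of $\tau$. For this point and every $k$ we have $G_k-p\subset2AB$ and
\begin{equation}\label{SK}
S_k\subset2r_{k+1}B,\qquad\dim S_k\le m-\rank R_{k+1},\qquad|s(S_k)|\le Cr_k .
\end{equation}
\end{lemma}

{\it Proof.} Start with a point $p\in G$ which does not depend on $\tau$. It is $k$-admissible for all large $k$. We let $k$ decrease and show how to pass from a $k$-admissible point to a $(k-1)$-admissible one.

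If $P_k=0$, these two properties coincide, \eqref{EQ} is trivial, and we leave $p$ unchanged. Suppose that $P_k\ne0$. Adding a vector $v\in\ran P_k$ to $p$ preserves $k$-admissibility and subtracts $\ip{v,\theta}$ from $\Phi_k(\theta)$. We add $v=\E[\Phi_k(P_kg)P_kg]$, after which \eqref{EQ} holds. By Lemma \ref{FIB} and \eqref{CS},
\begin{equation}\label{SPS}
|s(P_kS_k)|=\big|\E[(\vf_k-\Phi_k)(P_kg)\,P_kg]\big|\le\tfrac\eta2\,r_k .
\end{equation}
Choose $q\in S_k$ with $P_kq=s(P_kS_k)$. As $A\ge r_k$ on $\ran P_k$, we have $P_kq\in\frac\eta2AB$. Therefore the point $a=p+q-P_kq$ lies in $G+(\eta_k+\frac\eta2)AB$, and $R_ka=R_kp$. Since $\eta_{k-1}\ge\eta_k+\eta$, the point $p$ is $(k-1)$-admissible.

Later modifications of $p$ lie in $\ker R_k$. They affect neither $k$-admissibility nor the values of $\Phi_k$ on $\ran P_k$. So the final point satisfies \eqref{EQ} and \eqref{SPS} for all $k$. It depends on $\tau$ only through the ordered list of the non-zero projections $P_k$, and is therefore a step function of $\tau$.

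For $k$ near $-\infty$, the operator $R_{k+1}$ is the projection onto $\ran A$. The points $p$ and $a$ in \eqref{ADM} both lie in the affine space $G+\ran A$, so they coincide. Thus $p\in G+(m+1)\eta AB$, and $G_k-p\subset2AB$ for all $k$.

It follows that $S_k\subset(2AB)\cap\ker R_{k+1}$. This gives the first two statements in \eqref{SK}, and also $\dhf(S_k,P_kS_k)\le2r_k$. The third statement now follows from \eqref{SPS} and Lemma \ref{ST}.\bx

We define
\begin{equation}\label{DEFF}
f(x)=\int_0^1p_\tau(x)\,d\tau,\qquad x\in\Mc .
\end{equation}
By convexity, $f(x)\in G(x)+\ve A(x)B$.

\section{Proof of the key theorem: the Lipschitz estimate.}

\subsection{The errors at the thresholds.}

Fix distinct $x,y\in\Mc$ and $\tau\in[0,1)$. We keep the notation of Section 3 for the objects attached to $x$, and use primes for those attached to $y$. Let
$$
t=\rho(x,y),\qquad z=p'-p=p_\tau(y)-p_\tau(x),\qquad\alpha_k=\|R_k-R_k'\| .
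$$
All error terms will be measured by the quantity
$$
\mu=\mu(\tau)=\sum_{k}\frac{r_k\alpha_k}{t}+\sum_{k:\,r_k\le t}\frac{r_k}{t}+\sum_w\ \sum_{k:\,r_k>w}\frac{w}{r_k},
$$
where $w$ runs over the positive eigenvalues of $A$ and $A'$. For a Borel function $\psi\ge0$,
$$
\int_0^1\sum_k\psi(r_k)\,d\tau=\frac1{\log\kappa}\int_0^\infty\psi(r)\,\frac{dr}r .
$$
Hence Lemma \ref{SPEC} gives
\begin{equation}\label{AVG}
\int_0^1\mu(\tau)\,d\tau\le\frac{(m+1)^2\Lambda+1+2m}{\log\kappa}.
\end{equation}

Put $\bar\mu=\min\{\mu,1\}$. Let $k_0$ be the largest $k$ for which $r_k\le t$ or $\alpha_k\ge1/4$. Then
\begin{equation}\label{K0}
r_{k_0}\le4t\mu,
\end{equation}
and
\begin{equation}\label{UP}
t<r_k,\qquad\alpha_k<\tfrac14,\qquad r_k\alpha_k\le t\mu,\qquad\alpha_k\le\bar\mu\qquad\text{for }k>k_0 .
\end{equation}
In particular, $R_k$ and $R_k'$ have the same rank for $k>k_0$. So $\eta_k=\eta_k'$ for $k\ge k_0$.

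If $\theta\in\ker R_{k+1}$ is a unit vector, then $|A\theta|/r_{k+1}\le\bar\mu$. So by \eqref{MULT}, the minimizers $\theta+\beta$ in Lemma \ref{FIB} satisfy
\begin{equation}\label{BETA}
|\beta|\le C\bar\mu .
\end{equation}

By Lemma \ref{PT} and \eqref{H2}, we have $\ip{p',\xi}\le h_G(\xi)+t|\xi|+|A'\xi|$ and $h_G(\xi)\le\ip{p,\xi}+2|A\xi|$. Together with \eqref{H1}, this yields
\begin{equation}\label{ZX}
|\ip{z,\xi}|\le C(t|\xi|+|A\xi|)\qquad\text{for all }\xi\in Y .
\end{equation}

For $k\ge k_0$ we put
$$
Z_k=t\mu+\bar\mu\,|R_{k+1}z| .
$$
By \eqref{ZX} and \eqref{UP}, we have $|z|\le|R_{k+1}z|+Cr_{k+1}$. Hence
\begin{equation}\label{RZ}
|(R_{k+1}-R'_{k+1})z|\le\alpha_{k+1}|z|\le CZ_k .
\end{equation}
The quantities $\mu$ and $k_0$ are symmetric in $x$ and $y$. By \eqref{RZ}, interchanging $x$ and $y$ changes $Z_k$ by at most a factor $C$. We may therefore interchange $x$ and $y$ in any estimate with error term $CZ_k$.

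\subsection{Blocks above the critical scale.}

\begin{proposition}\label{HIGH} Let $k>k_0$ and $d_k=\rank P_k$. Then
$$
|P_kz|\le\sqrt{d_k}\,(1+2\ve)\,t+CZ_k .
$$
\end{proposition}

{\it Proof.} Write $P=P_k$, $P'=P_k'$, $R=R_{k+1}$, $R'=R'_{k+1}$ and $\alpha=\alpha_k+\alpha_{k+1}$. We may assume that $P\ne0$. By \eqref{UP},
\begin{equation}\label{AL}
\|P-P'\|\le\alpha<\tfrac12,\qquad\alpha t\le\alpha r_k\le t\mu,\qquad r_{k+1}\alpha_{k+1}\le t\mu .
\end{equation}

{\it Comparison of the two blocks.} Let $U:\ran P\to\ran P'$ be the isometric factor in the polar decomposition of $P'|_{\ran P}$. Then $U^{-1}$ is the isometric factor of $P|_{\ran P'}$. Fix a unit vector $\theta\in\ran P$ and let $\zeta=U\theta-\theta$. We claim that
\begin{equation}\label{ZETA}
|\zeta|\le2\alpha,\qquad|R\zeta|\le\alpha_{k+1},\qquad|A(I-R)\zeta|\le Ct\mu .
\end{equation}

Since $U\theta\in\ran R_k'\cap\ker R'$, we have $|R\zeta|\le\alpha_{k+1}$ and $|(I-R_k)\zeta|\le\alpha_k$. Hence $|A(I-R_k)\zeta|\le r_k\alpha_k\le t\mu$.

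It remains to treat $P\zeta$. Let $T=P(I-P')P$, considered on $\ran P$. Then $U=P'(I-T)^{-1/2}$ and $PU=(I-T)^{1/2}$. So
$$
P\zeta=-T\theta_1,\qquad\text{where}\quad\theta_1=\big(I+(I-T)^{1/2}\big)^{-1}\theta,\quad|\theta_1|\le1 .
$$
Since $\|(I-P')P\|\le\alpha$, we get $|P\zeta|\le\alpha^2$ and $|AP\zeta|\le\alpha\|AP(I-P')\|$. Now $I-P'=R'+(I-R_k')$, and
\begin{gather*}
\|APR'\|\le r_{k+1}\alpha_{k+1},\\
\|AP(I-R_k')\|\le\|A(I-R_k')\|\le\Lambda t+\|A'(I-R_k')\|\le\Lambda t+r_k .
\end{gather*}
By \eqref{AL}, it follows that $|AP\zeta|\le Ct\mu$. This proves \eqref{ZETA}.

\smallskip
{\it A competitor for $\Phi_k'(U\theta)$.} Let $\omega=\theta+\beta$ be a minimizer for $\Phi_k(\theta)$. The operator $R$ maps $\ran R'$ onto $\ran R$, and its inverse there has norm at most $4/3$. Choose $\beta'\in\ran R'$ with $R\beta'=\beta-R\zeta$. Then $|\beta'|\le C$ by \eqref{BETA}, and $|(I-R)\beta'|\le C\alpha_{k+1}$. Put
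$$
\omega'=U\theta+\beta',\qquad\xi=\omega'-\omega=(I-R)\zeta+(I-R)\beta' .
$$
From \eqref{ZETA} and \eqref{AL} we get $|\xi|\le C\alpha$ and
\begin{equation}\label{XI}
t|\xi|\le r_k|\xi|\le Ct\mu,\qquad|A\xi|\le Ct\mu+Cr_{k+1}\alpha_{k+1}\le Ct\mu .
\end{equation}

We apply \eqref{R3}. Since $|\omega|\ge1$ and $\eta\le\ve/4$, inequality \eqref{MULT} shows that the coefficient of $|\xi|$ there is at most $r_k$. Also $h_G(\xi)-\ip{p,\xi}\le2|A\xi|$. Therefore
$$
H^k(\omega')-\ip{p,\omega'}\le\Phi_k(\theta)+C|A\xi|+r_k|\xi|\le\Phi_k(\theta)+Ct\mu .
$$
Next, $t|\omega'|\le t+Ct\mu$ by \eqref{BETA} and \eqref{XI}. Since $\eta_k'=\eta_k$, it follows from \eqref{R1}, \eqref{H1} and \eqref{PAR} that
$$
H'^k(\omega')\le H^k(\omega')+(1+2\ve)t+Ct\mu .
$$
Finally, by \eqref{BETA}, \eqref{ZX} and \eqref{XI},
$$
|\ip{z,\omega'}-\ip{z,\theta}|\le|Rz|\,|\beta|+|\ip{z,\xi}|\le CZ_k .
$$
The last three displays give
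\begin{equation}\label{ONE}
\Phi_k'(U\theta)\le H'^k(\omega')-\ip{p',\omega'}\le\Phi_k(\theta)-\ip{z,\theta}+(1+2\ve)t+CZ_k .
\end{equation}

\smallskip
{\it Conclusion.} Interchanging $x$ and $y$ in \eqref{ONE}, we get
$$
\Phi_k(\theta)\le\Phi_k'(U\theta)+\ip{z,U\theta}+(1+2\ve)t+CZ_k .
$$
By \eqref{ZETA} and \eqref{ZX}, we have $|\ip{z,\zeta}|\le\alpha_{k+1}|Rz|+Ct\mu\le CZ_k$. So the function
$$
\psi(\theta)=\ip{z,\theta}+\Phi_k'(U\theta)-\Phi_k(\theta)
$$
satisfies $|\psi(\theta)|\le((1+2\ve)t+CZ_k)|\theta|$ on $\ran P$. The vector $UPg$ has the same distribution as $P'g$. Hence equation \eqref{EQ}, applied at $x$ and at $y$, shows that $\E[\psi(Pg)Pg]=Pz$. The proposition follows from \eqref{CS}.\bx

\subsection{The remaining directions.}

At the critical scale the blocks at $x$ and at $y$ need not be close to each other. On the other hand, errors of size $r_{k_0}$ are now harmless by \eqref{K0}, so we can work with the fibers themselves.

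\begin{proposition}\label{LOW} Let $k=k_0$, $R=R_{k+1}$ and $d_*=d-\rank R$. Then
$$
|(I-R)z|\le\sqrt{d_*}\,(1+\ve)\,t+CZ_k .
$$
\end{proposition}

{\it Proof.} Write $R'=R'_{k+1}$, $S=S_k$, $S'=S_k'$, and put
$$
z_0=(I-R)z,\qquad\widetilde S=(I-R)S' .
$$
By \eqref{SK} and \eqref{UP},
\begin{equation}\label{RQ}
|Rq'|\le2t\mu\ \ \text{for }q'\in S',\qquad|R'q|\le2t\mu\ \ \text{for }q\in S .
\end{equation}
In particular, $\dhf(S',\widetilde S)\le2t\mu$.

Let $q'\in S'$, let $\theta\in\ker R$ be a unit vector, and let $\omega=\theta+\beta$ be a minimizer for $\vf_k(\theta)$. We have $p'+q'\in G'+\eta_kA'B$. So \eqref{H2}, \eqref{H1} and \eqref{PAR} give
\begin{align*}
\ip{p'+q',\omega}&\le h_G(\omega)+t|\omega|+(\delta+\eta_k)|A'\omega|\\
&\le h_{G_k}(\omega)+\delta|A\omega|+(1+\ve)t|\omega| .
\end{align*}
Here $\delta|A\omega|\le r_k\le4t\mu$ by \eqref{MULT} and \eqref{K0}, and $|\omega|\le1+C\bar\mu$. Subtracting $\ip{p,\omega}$, we obtain
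$$
\ip{q'+z,\omega}\le h_S(\theta)+(1+\ve)t+Ct\mu .
$$
By \eqref{RQ} and \eqref{BETA}, $|\ip{q'+z,\beta}|\le CZ_k$. Thus
$$
\ip{q'+z,\theta}\le h_S(\theta)+(1+\ve)t+CZ_k
$$
for all unit vectors $\theta\in\ker R$. This means that
$$
\widetilde S+z_0=(I-R)(S'+z)\subset S+\big((1+\ve)t+CZ_k\big)B .
$$

Interchanging $x$ and $y$, we get $(I-R')(S-z)\subset S'+((1+\ve)t+CZ_k)B$. By \eqref{RQ} and \eqref{RZ}, we may replace $(I-R')(S-z)$ by $S-z_0$ and $S'$ by $\widetilde S$ in this inclusion, at the cost of increasing $C$. Hence
$$
\dhf(S,\widetilde S+z_0)\le(1+\ve)t+CZ_k .
$$

Both sets lie in $\ker R$ and have dimension at most $m-\rank R$. Lemma \ref{ST}, applied in the space $\ker R$, gives
$$
|s(\widetilde S)+z_0-s(S)|\le\sqrt{d_*}\,(1+\ve)t+CZ_k .
$$
By \eqref{SK} and \eqref{K0}, both $|s(S)|$ and $|s(S')|$ are at most $Ct\mu$. By Lemma \ref{ST} and \eqref{RQ}, so is $|s(\widetilde S)|$. The proposition follows.\bx

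\subsection{The final step.}

For $k>k_0$, Proposition \ref{HIGH} implies the crude bound
$$
|R_kz|\le|R_{k+1}z|+|P_kz|\le C\big(t+t\mu+|R_{k+1}z|\big).
$$
We need it only when $P_k\ne0$, that is, at most $m$ times. Since $R_kz=0$ for large $k$, we conclude that $|R_{k+1}z|\le Ct(1+\mu)$ for all $k\ge k_0$. As $\bar\mu(1+\mu)\le2\mu$, it follows that
$$
Z_k\le Ct\mu\qquad\text{for all }k\ge k_0 .
$$

The vector $z$ is the orthogonal sum of $(I-R_{k_0+1})z$ and the vectors $P_kz$ with $k>k_0$. Moreover, $d_*+\sum_{k>k_0}d_k=d$. Therefore Propositions \ref{HIGH} and \ref{LOW} give
$$
|p_\tau(y)-p_\tau(x)|\le(1+2\ve)\sqrt d\;t+Ct\,\mu(\tau).
$$
We integrate over $\tau$. By \eqref{DEFF} and \eqref{AVG},
$$
|f(y)-f(x)|\le\Big((1+2\ve)\sqrt d+\frac{C}{\log\kappa}\Big)\rho(x,y).
$$
The constant $C$ does not depend on $\kappa$, so we can choose $\kappa=\kappa(m,\Lambda,\ve)$ with $C/\log\kappa\le\ve$. This fixes $\delta$ and proves Theorem \ref{KEY}.\bx

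\section{Lipschitz selection criteria with the optimal constant.}

\subsection{A Lipschitz field of ellipsoids.}

Let $\nu=2^{m+1}$. The next proposition is the only place where we use Theorem \ref{FS}.

\begin{proposition}\label{ELL} For each $m\ge1$ there are $\Lambda\ge1$ and $\sigma>0$ with the following property. Let $(\Mc,\rho)$ be a finite metric space, let $Y$ be a finite-dimensional Euclidean space, and let $F:\Mc\to\Kc_m(Y)$. Suppose that $F^{[\nu]}(x)\ne\emptyset$ for all $x$. Then there are points $c(x)\in Y$ and operators $A(x)\ge0$ of rank at most $m$, both $\Lambda$-Lipschitz in $x$, such that
$$
F^{[\nu]}(x)-F^{[\nu]}(x)\subset A(x)B\qquad\text{and}\qquad c(x)+\sigma A(x)B\subset F(x).
$$
\end{proposition}

{\it Proof.} Let $\Lambda_0=\nu\gamma(m)$, and let $\Fc$ be the set of all $\Lambda_0$-Lipschitz selections of $F$. Put $D(x)=\{f(x):f\in\Fc\}$. This is a compact convex subset of $F(x)$.

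\smallskip
{\it We first show that $F^{[\nu]}(x)\subset D(x)$.} Let $p\in F^{[\nu]}(x)$, and let $\Mc'\subset\Mc$ have at most $\nu$ points. Take a spanning tree of $\Mc'\cup\{x\}$ of least total length, rooted at $x$. Put $u(x)=p$. Moving away from the root and using \eqref{REF}, choose at each vertex $y$ of depth $j$ a point $u(y)\in F^{[\nu-j]}(y)$ so that $u$ is $1$-Lipschitz along every edge.

The path in the tree between two vertices $y,y'$ has at most $\nu$ edges. By minimality, each of them has length at most $\rho(y,y')$. So $u$ is $\nu$-Lipschitz. Hence the mapping obtained from $F$ by replacing $F(x)$ with $\{p\}$ satisfies the $(\nu,\nu)$-condition. Theorem \ref{FS} gives $p\in D(x)$.

\smallskip
By John's theorem in the affine hull of $D(x)$, there are a point $c_0(x)$ and an operator $A_0(x)\ge0$ of rank at most $m$ such that
\begin{equation}\label{JOHN}
c_0(x)+A_0(x)B\subset D(x),\qquad D(x)-D(x)\subset2mA_0(x)B .
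\end{equation}
They need not be Lipschitz in $x$. We correct this by two further applications of Theorem \ref{FS}.

\smallskip
{\it The centers.} Consider the sets
$$
\{v\in Y:\ v+\nu^{-1}A_0(x)B\subset D(x)\}\in\Kc_m(Y),\qquad x\in\Mc .
$$
Given $x_1,\dots,x_n$ with $n\le\nu$, choose $f_i\in\Fc$ with $f_i(x_i)=c_0(x_i)$. By \eqref{JOHN}, the mean of $f_1,\dots,f_n$ is a $\Lambda_0$-Lipschitz selection of these sets on $\{x_1,\dots,x_n\}$. Theorem \ref{FS} provides a $\gamma(m)\Lambda_0$-Lipschitz mapping $c$ with
\begin{equation}\label{CEN}
c(x)+\nu^{-1}A_0(x)B\subset D(x)\qquad\text{for all }x\in\Mc .
\end{equation}

\smallskip
{\it The operators.} Let $m_1=m(m+1)/2$, $\nu_1=2^{m_1+1}$ and $b=2m\sqrt{m\nu_1}$. Let $\Ac(x)$ be the set of symmetric operators $A$ such that
$$
A-A_0(x)\ge0\qquad\text{and}\qquad|A\theta|\le b\,|A_0(x)\theta|\ \ \text{for all }\theta\in Y .
$$
This set is compact and convex, and contains $A_0(x)$. Its elements vanish on $\ker A_0(x)$, so its dimension is at most $m_1$.

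Let $x_1,\dots,x_n\in\Mc$ with $n\le\nu_1$. Let $v_{i1},\dots,v_{im}$ be the semi-axes of $A_0(x_i)B$, supplemented by zero vectors if necessary. By \eqref{JOHN}, there are differences $u_{ij}$ of two members of $\Fc$ with $u_{ij}(x_i)=v_{ij}$. Let $T(x):\R^{nm}\to Y$ be the operator with columns $u_{ij}(x)$, and let $A_1(x)=(T(x)T(x)^*)^{1/2}$.

Since $u_{ij}(x)\in2mA_0(x)B$, we have $|A_1(x)\theta|\le b|A_0(x)\theta|$. Also $A_1(x_i)^2-A_0(x_i)^2\ge0$. The square root is operator monotone, so $A_1(x_i)\in\Ac(x_i)$. By \eqref{AYI}, the mapping $A_1$ is $2\Lambda_0\sqrt{2m\nu_1}$-Lipschitz in the Hilbert--Schmidt norm.

By Theorem \ref{FS}, the mapping $\Ac$ has a selection $A_2$ on $\Mc$ whose Lipschitz constant is bounded in terms of $m$. On $\ran A_0(x)$, the operator $A_2(x)A_0(x)^{-1}$ has norm at most $b$ and determinant at least $1$. Its singular values are therefore at least $b^{1-m}$, and
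$$
b^{1-m}A_0(x)B\subset A_2(x)B\subset b\,A_0(x)B .
$$
In view of \eqref{JOHN} and \eqref{CEN}, we may take $A=2mb^{m-1}A_2$ and $\sigma=(2m\nu b^m)^{-1}$.\bx

\subsection{Proofs of the upper bounds.}

\begin{proposition}\label{UPPER} For every $m\ge1$ and $\ve\in(0,1]$ there is $\ell=\ell(m,\ve)$ with the following property. Let $Y$ be a Hilbert space and let $F:\Mc\to\Kc_m(Y)$. If $F^{[\ell]}(x)\ne\emptyset$ for all $x\in\Mc$, then $F$ has a $(\sqrt d+\ve)$-Lipschitz selection, where $d=\min\{m+1,\dim Y\}$.
\end{proposition}

{\it Proof.} Let $\Lambda$ and $\sigma$ be as in Proposition \ref{ELL}. Put
$$
\vartheta=\frac{\ve}{2\Lambda},\qquad\ve_1=\min\Big\{\vartheta\sigma,\ \frac{\ve}{6\sqrt{m+1}}\Big\}.
$$
Let $\delta=\delta(m,\Lambda,\ve_1)$ be given by Theorem \ref{KEY}. Choose an integer $J\ge1/\delta$ and let $\ell=\nu+J$.

\smallskip
Suppose first that $\Mf$ is a finite metric space and $\dim Y<\infty$. Let $c$ and $A$ be as in Proposition \ref{ELL}, and let
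$$
G(x)=\frac1J\sum_{j=\nu}^{\nu+J-1}F^{[j]}(x)
$$
(a Minkowski sum). Then $G(x)\subset F^{[\nu]}(x)$, so \eqref{H1} holds.

Fix $\theta\in Y$, and write $h_j(x)$ for the support function of $F^{[j]}(x)$ at $\theta$. By \eqref{REF}, we have $h_{j+1}(x)\le h_j(y)+\rho(x,y)|\theta|$. Since $F^{[\ell]}(x)$ is a non-empty subset of $F^{[\nu]}(x)$, we also have $h_\nu(x)-h_\ell(x)\le|A(x)\theta|$. Hence
\begin{align*}
h_{G(x)}(\theta)&=\frac1J\sum_{j=\nu}^{\nu+J-1}h_{j+1}(x)+\frac{h_\nu(x)-h_\ell(x)}J\\
&\le h_{G(y)}(\theta)+\rho(x,y)|\theta|+\delta|A(x)\theta| .
\end{align*}
This is \eqref{H2}. Theorem \ref{KEY} provides a $(\sqrt d+\ve/2)$-Lipschitz mapping $f_1$ with $f_1(x)\in G(x)+\ve_1A(x)B$. The mapping $f=(1-\vartheta)f_1+\vartheta c$ is $(\sqrt d+\ve)$-Lipschitz, and
$$
f(x)\in(1-\vartheta)G(x)+\vartheta\big(c(x)+\sigma A(x)B\big)\subset F(x).
$$

\smallskip
We turn to the general case. By Tychonoff's theorem it suffices to find a $(\sqrt d+\ve)$-Lipschitz selection on each finite subset of $\Mc$. Passing to a subset can only enlarge the refinements. So we may assume that $\Mc$ is finite. We may then replace $Y$ by the linear span of the sets $F(x)$, which is finite-dimensional; this does not increase $d$.

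For an integer $i$ larger than the diameter of $\bigcup_xF(x)$, define a metric by
$$
\rho_i(x,y)=\min\{\rho(x,y),i\}+1/i,\qquad x\ne y .
$$
By induction, the refinements of order at most $\ell$ for $\rho_i$ contain those for $\rho$. So $F$ has a selection which is $(\sqrt d+\ve)$-Lipschitz with respect to $\rho_i$. The limit of a convergent subsequence of these selections is the required mapping.\bx

{\it Proof of the inequalities in Theorem \ref{CRIT}.} If $f$ is a $\lambda$-Lipschitz selection, then $f(x)\in F^{[j]}[x:\lambda]$ for all $j$ and $x$. Hence $\lambda_\ell(F)\le|F|_\Mf$. The second inequality is Proposition \ref{UPPER} applied to the pseudometric $\lambda\rho$.\bx

{\it Proof of part (i) of Theorem \ref{MAIN}.} Take $N=(m+2)^{\ell(m,\ve)}$, and apply Lemma \ref{HELLY} and Proposition \ref{UPPER} to $\lambda\rho$.\bx

{\it Proof of the upper bounds in Theorem \ref{NORM}.} Let $\Delta=\dbm(X,\ell_2^n)$, and choose a Euclidean norm on $X$ with $|\cdot|\le\|\cdot\|\le\Delta|\cdot|$. The $(N,\lambda)$-condition for $\|\cdot\|$ implies the same condition for $|\cdot|$. Part (i) of Theorem \ref{MAIN}, with $m=n$, gives a selection which is $\Delta(\sqrt n+\ve)\lambda$-Lipschitz for $\|\cdot\|$. Thus $\gamma_\infty(X)\le\Delta\sqrt n$.

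By John's theorem, $\Delta\le\sqrt n$. For $X=\ell_p^n$ with $1\le p\le2$, we have $\Delta\le n^{1/p-1/2}$.\bx

\section{Sharpness of the constants.}

In the following example every coordinate of a selection is forced to oscillate with mean speed $1$, each at its own scale. A small test set sees so few oscillations that the coordinates can take turns to move.

\begin{proposition}\label{EX} Let $d,N\ge1$ and $\lambda>1$. There are a finite set $\Mc\subset\R$, with the usual metric, and a mapping $F$ from $\Mc$ into the non-empty compact convex subsets of $\R^d$ of dimension at most $d-1$, such that:

(a) $F$ satisfies the $(N,\lambda)$-condition for the $\ell_1$-norm;

(b) for every $p\ge1$, each selection of $F$ has Lipschitz constant at least $d^{1/p}$ for the $\ell_p$-norm.
\end{proposition}

{\it Proof.} Choose an integer $q>4N$ with $(1-4N/q)^{-1}\le\lambda$. Let $q_j=q^{j-1}$ for $1\le j\le d$, and let $\Mc=\{0,1,\dots,q_d\}$. For $t\in\Mc$, let $F(t)$ consist of all $v\in[0,q_d]^d$ such that, for every $j$,
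$$
v_j=\begin{cases}0&\text{if $t$ is an even multiple of $q_j$,}\\ q_j&\text{if $t$ is an odd multiple of $q_j$.}\end{cases}
$$
If $q_j$ does not divide $t$, there is no condition on $v_j$. The coordinate $v_1$ is always prescribed, so $\dim F(t)\le d-1$.

\smallskip
Let $f=(f_1,\dots,f_d)$ be a selection. The function $f_j$ changes by $q_j$ between consecutive multiples of $q_j$, so its total variation on $\Mc$ is at least $q_d$. Hence
$$
\sum_{t=0}^{q_d-1}\|f(t+1)-f(t)\|_{\ell_1}\ge d\,q_d .
$$
One of the increments has $\ell_1$-norm at least $d$, and therefore $\ell_p$-norm at least $d^{1/p}$. This proves (b).

\smallskip
Let $\Mc'\subset\Mc$ have at most $N$ points. Let $\Mc_j'$ be the set of odd multiples of $q_j$ in $\Mc'$, and put
$$
I_j=\bigcup_{a\in\Mc_j'}(a-q_j,\,a+q_j),\qquad W_j=\bigcup_{i<j}I_i .
$$
The intervals forming $I_j$ are disjoint, and their total length is at most $2Nq_j$. So the measure of $W_j$ is at most $4Nq_j/q$.

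Define a continuous piecewise linear function $u_j$ on $\R$ as follows. It vanishes outside $I_j$. For $a\in\Mc_j'$, it increases from $0$ to $q_j$ on $[a-q_j,a]$ and decreases to $0$ on $[a,a+q_j]$. On each of these two intervals its derivative is zero on $W_j$ and constant off $W_j$.

Then $|u_j'|\le(1-4N/q)^{-1}\le\lambda$, and $u_j'=0$ almost everywhere outside $I_j\setminus W_j$. The sets $I_j\setminus W_j$ are pairwise disjoint, so $u=(u_1,\dots,u_d)$ is $\lambda$-Lipschitz for the $\ell_1$-norm. The function $u_j$ takes values in $[0,q_j]$, equals $q_j$ on $\Mc_j'$, and vanishes at all even multiples of $q_j$. Hence $u$ is a selection of $F$ on $\Mc'$. This proves (a).\bx

{\it Proof of part (ii) of Theorem \ref{MAIN} and of the last statement of Theorem \ref{CRIT}.} Identify $\ell_2^d$ with a subspace of $Y$. The sets in Proposition \ref{EX} have dimension at most $d-1\le m$, and the $\ell_2$-norm does not exceed the $\ell_1$-norm. So $\gamma_N(m,Y)\ge\sqrt d/\lambda$ for every $\lambda>1$.

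If $N=(m+2)^\ell$, then Lemma \ref{HELLY} shows that the same example has $\lambda_\ell(F)\le\lambda$, while $|F|_\Mf\ge\sqrt d$.\bx

{\it Proof of the lower bounds in Theorem \ref{NORM}.} The $\ell_p$-norm does not exceed the $\ell_1$-norm, so Proposition \ref{EX} with $d=n$ gives $\gamma_N(n,\ell_p^n)\ge n^{1/p}$ for every $N$.

For a general space $X$ we use the proportional Dvoretzky--Rogers factorization of Bourgain and Szarek \cite{BSz}, in its dual form. It states that there is an absolute constant $c_1>0$ such that every $n$-dimensional normed space $X$ admits an integer $d\ge n/2$ and a linear map $V:\R^d\to X$ with
$$
c_1\|v\|_{\ell_2}\le\|Vv\|_X\le\|v\|_{\ell_1}\qquad\text{for all }v\in\R^d .
$$
Let $F$ be as in Proposition \ref{EX}. The mapping $t\mapsto VF(t)$ satisfies the $(N,\lambda)$-condition in $X$, and each of its selections has Lipschitz constant at least $c_1\sqrt d$. Hence $\gamma_\infty(X)\ge c_1\sqrt{n/2}$.\bx

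\end{document}
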